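\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\int_0^t\!\!\int}

\title[Suitable weak solutions of the 3D NSVFP equations]{A short proof of the existence of suitable weak solutions to the 3D Navier-Stokes-Vlasov-Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns the incompressible Navier-Stokes-Vlasov-Fokker-Planck system in $\R^3$. Duan, Shi, Wang and Yu proved that it has global suitable weak solutions, which propagate velocity moments and satisfy one global and two local energy inequalities. We give a short, self-contained proof of their theorem. The main point is that the kinetic part of these inequalities is an identity, valid for every bounded nonnegative weak solution of the kinetic equation. It can therefore be derived after the passage to the limit, and the approximate densities need no entropy estimate and no strong compactness. The higher integrability of the fluid velocity follows from Duhamel's formula, without a frequency decomposition. The proof also gives the second local energy inequality under a third velocity moment only, a case previously excluded, and the known partial regularity results follow.
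\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A viscous incompressible fluid carrying a cloud of small Brownian particles is modelled by the Navier-Stokes-Vlasov-Fokker-Planck (NSVFP) system
\begin{equation}\label{NSVFP}
\left\{
\begin{aligned}
&\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla P=\int_{\R^3}(v-u)f\,dv,\qquad \nabla\cdot u=0,\\
&\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot\big((u-v)f-\nabla_vf\big)=0,
\end{aligned}
\right.
\end{equation}
with $t>0$ and $x,v\in\R^3$. The unknowns are the fluid velocity $u(t,x)$, the pressure $P(t,x)$ and the particle density $f(t,x,v)\ge0$. Three lines of earlier work are relevant here.

{\it Weak solutions of kinetic-fluid systems.}
Global weak solutions were constructed by Hamdache \cite{Ham} for the Vlasov-Stokes system, by Boudin-Desvillettes-Grandmont-Moussa \cite{BDGM} for the Vlasov-Navier-Stokes system, and by Mellet-Vasseur \cite{MV} for a compressible version of \eqref{NSVFP}. For \eqref{NSVFP} itself they are due to Chae-Kang-Lee \cite{CKL}. Dechicha-Hmidi \cite{DH} recently treated unbounded densities and general equilibria on the torus. Flandoli-Leocata-Ricci \cite{FLR} derived the system from Langevin particles coupled to the fluid by a mollified drag; see also \cite{GOPR}.

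{\it Linear equations with rough drift.}
The chain rule for weak solutions of transport equations goes back to DiPerna-Lions \cite{DL}, and Le Bris-Lions \cite{LL} developed it for Fokker-Planck equations. Free energy balances for weak solutions of Vlasov-Fokker-Planck equations appear in Bouchut-Dolbeault \cite{BD}. Li-Shou \cite{LS} used a renormalization lemma of this kind for a one-dimensional kinetic-fluid model.

{\it Suitable weak solutions.}
For the Navier-Stokes equations, Scheffer \cite{Sch} and Caffarelli-Kohn-Nirenberg \cite{CKN} showed that a local energy inequality forces the singular set to be small; see also \cite{Lin,Tsai}. Duan-Shi-Wang-Yu \cite{DSWY} introduced suitable weak solutions of \eqref{NSVFP}, proved that they exist, and deduced partial regularity. As far as we know, theirs is the only proof of this existence theorem. Our purpose is to give a simpler one.

We write $z=(x,v)$, $\|\cdot\|_p$ for the $L^p$ norm, and $L^2_\sigma$ for the divergence-free fields in $L^2(\R^3)$. Integrals in $x$, $v$ or $z$ are over the whole space. Set
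\[
\rho=\int f\,dv,\qquad j=\int vf\,dv,\qquad M_kf=\int|v|^kf\,dz,
\]
and, with $0\log0=0$,
\[
h=\tfrac12|v|^2f+f\log f,\qquad D=\big|(u-v)\sqrt f-2\nabla_v\sqrt f\big|^2 .
\]
Thus $D$ is the usual interpretation of $|(u-v)f-\nabla_vf|^2/f$. For a vector field $U(t,x)$ let
\[
\cL_U\phi=\partial_t\phi+v\cdot\nabla_x\phi+(U-v)\cdot\nabla_v\phi+\Delta_v\phi .
\]
A \emph{test function} is a function $\psi\in C_c^\infty([0,\infty)\times\R^3)$ or $\phi\in C_c^\infty([0,\infty)\times\R^6)$. It need not vanish at $t=0$. When only its values on $[0,t]$ matter, it may be taken independent of time. Put
\begin{align*}
\cE_t(\psi,\phi)&=\frac12\int(|u|^2\psi)(t)\,dx+\int(h\phi)(t)\,dz+\II|\nabla u|^2\psi\,dxds+\II D\phi\,dzds,\\
\cR_t(\psi)&=\II\Big(\tfrac12|u|^2(\partial_t\psi+\Delta\psi)+\big(\tfrac12|u|^2+P\big)u\cdot\nabla\psi\Big)dxds .
\end{align*}
The initial data satisfy, for some $\kappa\ge3$,
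\begin{equation}\label{data}
u_{in}\in L^2_\sigma,\qquad 0\le f_{in}\in L^1\cap L^\infty(\R^6),\qquad \big(|x|^2+|v|^\kappa+|\log f_{in}|\big)f_{in}\in L^1(\R^6).
\end{equation}

\begin{definition}[\cite{DSWY}]\label{def}
A pair $(u,f)$, with pressure $P$, is a \emph{global suitable weak solution} of \eqref{NSVFP} with data \eqref{data} if the following hold for every $T>0$.

(i) $u\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;\dot H^1)$, $P\in L^{5/3}((0,T)\times\R^3)$, and $0\le f\in L^\infty(0,T;L^1\cap L^\infty)$. The functions $(|x|^2+|v|^2)f$ and $f\log f$ belong to $L^\infty(0,T;L^1)$.

(ii) $u\in L^1(0,T;L^p)$ for $2\le p<\infty$, and $|v|^\kappa f\in L^\infty(0,T;L^1)$. If $0\le\bar\kappa<\kappa$, then $|v|^{\bar\kappa}f\log f\in L^\infty(0,T;L^\eta)$ for all $\eta>1$ with $\eta\bar\kappa\le\kappa$, and $|v|^{\bar\kappa/2}f\log f\in L^1((0,T)\times\Omega\times\R^3)$ for all bounded $\Omega\subset\R^3$.

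(iii) The system \eqref{NSVFP} holds in the sense of distributions, with $(u,f)|_{t=0}=(u_{in},f_{in})$.

(iv) For a.e. $t>0$,
\[
\cE_t(1,1)\le\frac12\int|u_{in}|^2dx+\int\big(\tfrac12|v|^2f_{in}+f_{in}\log f_{in}\big)dz .
\]

(v) For a.e. $t>0$ and all test functions $\psi,\phi\ge0$ vanishing near the initial time,
\[
\cE_t(\psi,\phi)\le\cR_t(\psi)+\II\Big(h\cL_u\phi+2fu\cdot\nabla_v\phi+fu\cdot(u-v)(\phi-\psi)\Big)dzds .
\]

(vi) If $\kappa>3$, then for a.e. $t>0$ and all $\psi$ as in (v),
\[
\cE_t(\psi,\psi)\le\cR_t(\psi)+\II h\,(\partial_t\psi+v\cdot\nabla_x\psi)\,dzds .
\]
\end{definition}

This is Definition 1.1 of \cite{DSWY} with the terms regrouped. There $P$ is replaced in $\cR_t$ by $P-\bar P(t)$, with $\bar P$ a local mean. This changes nothing, since $\int u\cdot\nabla\psi\,dx=0$.

The main result is Theorem 1.2 of \cite{DSWY}, with one addition.

\begin{theorem}\label{main}
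For all data satisfying \eqref{data}, the system \eqref{NSVFP} has a global suitable weak solution. For this solution the inequality in {\rm(vi)} also holds when $\kappa=3$.
\end{theorem}

\begin{remark}\label{compare}
In \cite{DSWY} the three energy inequalities are proved for approximate solutions and then passed to the limit. This requires a bound on the Fisher information, a compactness theorem for the Kolmogorov operator, and strong convergence of $f$, $f\log f$ and their moments. We use none of these. The proof differs in three ways.

(a) We pass to the limit first, using only weak-$*$ convergence of the densities. We then show that every bounded nonnegative weak solution of the kinetic equation with $u\in L^2_{loc}$ satisfies a local entropy \emph{identity} (Proposition \ref{entropy}). Its sum with the local energy inequality of the fluid is (v), and (vi) and (iv) follow by removing cutoffs. The third moment only has to be finite, which is why $\kappa=3$ is allowed.

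(b) The bound $u\in L^1_tL^p_x$ is obtained in \cite{DSWY} from Tao's Littlewood-Paley argument \cite{Tao}. For finite $p$ it suffices to note that the forcing lies in $L^1_tL^{3/2}_x$ and that the norm of $e^{t\Delta}:L^{3/2}\to L^p$ is integrable in time.

(c) Since no entropy estimate is needed for the approximate densities, neither is any regularity. We take them to be laws of Langevin processes. Then one parameter suffices, the data are left unchanged, and no kernel estimate or velocity cutoff enters the construction.
\end{remark}

Fix an even function $0\le\theta\in C_c^\infty(\R^3)$ of integral one, and let $\theta_\eps=\eps^{-3}\theta(\cdot/\eps)$. We approximate \eqref{NSVFP} by
\begin{equation}\label{reg}
\left\{
\begin{aligned}
&\partial_tu+(U\cdot\nabla)u-\Delta u+\nabla P=G,\qquad\nabla\cdot u=0,\\
&\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot\big((U-v)f-\nabla_vf\big)=0,\\
&U=\theta_\eps*u,\qquad G=\theta_\eps*(j-\rho U),\qquad (u,f)|_{t=0}=(u_{in},f_{in}).
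\end{aligned}
\right.
\end{equation}

\begin{theorem}\label{regthm}
Assume \eqref{data} and let $\eps,T>0$. Then \eqref{reg} has a solution on $[0,T]$ such that $u\in C([0,T];L^2_\sigma)\cap L^2(0,T;H^1)$, $f$ is the density given by Lemma \ref{linear}, and $P=\Delta^{-1}\nabla\cdot\big(G-(U\cdot\nabla)u\big)$. For $0\le t\le T$,
\begin{equation}\label{energy}
\|u(t)\|_2^2+M_2f(t)+2\int_0^t\|\nabla u\|_2^2\,ds\le\|u_{in}\|_2^2+M_2f_{in}+6tM_0f_{in},
\end{equation}
and for every test function $\psi$,
\begin{multline}\label{lee}
\Big[\frac12\int|u|^2\psi\,dx\Big]_0^t+\II|\nabla u|^2\psi\,dxds\\
=\II\Big(\tfrac12|u|^2(\partial_t\psi+\Delta\psi)+\big(\tfrac12|u|^2U+Pu\big)\cdot\nabla\psi+G\cdot u\,\psi\Big)dxds .
\end{multline}
\end{theorem}

For completeness we also recover the two regularity theorems of \cite{DSWY}. Let $Q(\zeta_0,r)=(t_0-r^2,t_0)\times B(x_0,r)$ for $\zeta_0=(t_0,x_0)$ with $t_0>0$. The point $\zeta_0$ is \emph{regular} if $u$ is essentially bounded on some $Q(\zeta_0,r)$.

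\begin{theorem}\label{partial}
Let $\kappa>15$ and let $(u,f)$ be the solution of Theorem \ref{main}. There is $\eps_0>0$ such that $\zeta_0$ is regular whenever
\begin{equation}\label{small}
\limsup_{r\to0}\frac1r\iint_{Q(\zeta_0,r)}|\nabla u|^2\,dxdt<\eps_0 .
\end{equation}
The set of points that are not regular has zero one-dimensional parabolic Hausdorff measure.
\end{theorem}

\begin{theorem}\label{holder}
Let $(u,f)$ be the solution of Theorem \ref{main}, let $(t_0,x_0)$ be regular, and let $v_0\in\R^3$. Put
\[
Q_r=\{(t,x,v):\ t_0-r^2<t\le t_0,\ |x-x_0-(t-t_0)v_0|<r^3,\ |v-v_0|<r\}.
\]
If $0<r_1<r_0<\sqrt{t_0}$ and $r_0$ is so small that $u$ is bounded on $Q_{r_0}$, then
\[
\|f\|_{C^\alpha(Q_{r_1})}\le C\big(\|f\|_{L^2(Q_{r_0})}+\|f\|_{L^\infty(Q_{r_0})}\big).
\]
Here $\alpha\in(0,1)$ and $C$ depend only on the two cylinders and on $\|u\|_{L^\infty(Q_{r_0})}$.
\end{theorem}

\begin{remark}
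The individual tools are known; our contribution is their arrangement. The mollification in \eqref{reg} is that of \cite{DSWY} without the velocity cutoff, and descends from Leray \cite{Ler}. The Langevin description of the particles is classical and is used for this system in \cite{FLR,GOPR}. A one-parameter approximation, solved by a contraction in a time-weighted norm with a truncation that the energy bound renders inactive, appears in \cite{DH}. The moment interpolation is the classical one of \cite{LP,Ham}, and the two-step improvement of the moments follows \cite{DSWY}. Related estimates without velocity diffusion are in \cite{HMMM,Li}. Proposition \ref{entropy} is proved by the mollification method of \cite{DL,BD,LL}. Theorems \ref{partial} and \ref{holder} are deduced as in \cite{DSWY}.
\end{remark}

Theorem \ref{regthm} is proved in Section 2, and bounds independent of $\eps$ in Section 3. Section 4 takes the limit, Section 5 proves the entropy identity, and Section 6 completes the proof of Theorem \ref{main}. Section 7 treats Theorems \ref{partial} and \ref{holder}. The results we quote are stated in the Appendix.

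\section{Global solvability of the regularized system}

In this section $\eps$ and $T$ are fixed, and $C$ may depend on them and on the data.

\subsection{The kinetic equation with a given velocity}
Let $B$ be a standard Brownian motion in $\R^3$. Let $\mu$ be the product of its law with the finite measure $f_{in}\,dz$, and write $\E$ for integration against $\mu$. Suppose that $U$ and $\nabla U$ are bounded and continuous on $[0,T]\times\R^3$. For each $(x,v)$ and each path of $B$, consider
\begin{equation}\label{sde}
X_t=x+\int_0^tV_s\,ds,\qquad V_t=v+\int_0^t\big(U(s,X_s)-V_s\big)ds+\sqrt2\,B_t .
\end{equation}

\begin{lemma}\label{linear}
The system \eqref{sde} has a unique solution. The image of $\mu$ under $(X_t,V_t)$ has a density $f(t)$, and
\begin{equation}\label{fbound}
0\le f(t)\le e^{3t}\|f_{in}\|_\infty,\qquad M_0f(t)=M_0f_{in}.
\end{equation}
For all $t\in[0,T]$, all test functions $\phi$ and $1\le k\le\kappa$,
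\begin{gather}
\Big[\int f\phi\,dz\Big]_0^t=\II f\,\cL_U\phi\,dzds,\label{weak}\\
\|V_t\|_{L^k(\mu)}\le C_0+\int_0^t\|U(s,X_s)\|_{L^k(\mu)}\,ds,\label{Vk}\\
\tfrac12M_2f(t)=\tfrac12M_2f_{in}+3tM_0f_{in}+\II v\cdot(U-v)f\,dzds,\label{M2}
\end{gather}
where $C_0$ depends only on $k$ and $f_{in}$.
\end{lemma}

\begin{proof}
For a fixed path of $B$, the pair $(X,V-\sqrt2B)$ solves an ordinary differential equation whose vector field is $C^1$ and globally Lipschitz in space, with divergence $-3$. So the solution exists and is unique, and $z\mapsto(X_t,V_t)$ is a diffeomorphism with Jacobian $e^{-3t}$. Hence
\[
\E\,\varphi(X_t,V_t)\le e^{3t}\|f_{in}\|_\infty\int\varphi\,dz\qquad\text{for all Borel }\varphi\ge0,
\]
which gives the density and \eqref{fbound}. By variation of constants,
\[
V_t=e^{-t}v+\sqrt2\int_0^te^{s-t}dB_s+\int_0^te^{s-t}U(s,X_s)\,ds .
\]
The middle term is a centred Gaussian vector with covariance $(1-e^{-2t})I$, so \eqref{Vk} follows from Minkowski's inequality. Finally, \eqref{weak} and \eqref{M2} are It\^o's formula for $\phi(t,X_t,V_t)$ and $\frac12|V_t|^2$. The stochastic integrals have mean zero, because $\nabla_v\phi$ is bounded and $\sup_{t\le T}\E|V_t|^2<\infty$ by \eqref{Vk}.
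\end{proof}

\subsection{The contraction}
Choose $R$ with $R^2>\|u_{in}\|_2^2+M_2f_{in}+6TM_0f_{in}$. Let $w\in C([0,T];L^2_\sigma)$ satisfy $\|w(t)\|_2\le R$ for all $t$. Apply Lemma \ref{linear} with $U=\theta_\eps*w$, and define
\[
G[w](t)=\theta_\eps*(j-\rho U)(t)=\E\big[\theta_\eps(\cdot-X_t)\big(V_t-U(t,X_t)\big)\big],\qquad N[w]=G[w]-(U\cdot\nabla)w .
\]
Here $(U\cdot\nabla)w=\sum_i\partial_i(U_iw)$ has $H^{-1}$ norm at most $\|U\|_\infty\|w\|_2$. We have $|U|+|\nabla U|\le C$, so $\E|V_t|\le C$ by \eqref{Vk}. Therefore $\|G[w](t)\|_2+\|N[w](t)\|_{H^{-1}}\le C$.

Let $\tilde w$ be a second such field, and put $d(t)=\sup_{s\le t}\|w(s)-\tilde w(s)\|_2$. Then $\|U(t)-\tilde U(t)\|_\infty\le Cd(t)$. The noise cancels in the difference of the two systems \eqref{sde}, so Gr\"onwall's inequality gives, path by path,
\[
|X_t-\tilde X_t|+|V_t-\tilde V_t|+|U(t,X_t)-\tilde U(t,\tilde X_t)|\le Cd(t).
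\]
Since $\|\theta_\eps(\cdot-y)-\theta_\eps(\cdot-\tilde y)\|_2\le C|y-\tilde y|$, we get $\|G[w](t)-G[\tilde w](t)\|_2\le Cd(t)\,\E(1+|V_t|)$. Together with the bilinear bound above, this yields
\begin{equation}\label{lip}
\|N[w](t)-N[\tilde w](t)\|_{H^{-1}}\le Cd(t).
\end{equation}

Let $\Pi$ be the nearest-point projection of $L^2_\sigma$ onto its closed ball of radius $R$; it is $1$-Lipschitz. With $\PP$ the Leray projector, define a map of $C([0,T];L^2_\sigma)$ into itself by
\[
\Phi(w)(t)=e^{t\Delta}u_{in}+\int_0^te^{(t-s)\Delta}\PP N[\Pi w](s)\,ds .
\]
By \eqref{lip} and Lemma \ref{tools}(a), its Lipschitz constant for the norm $\sup_te^{-\lambda t}\|w(t)\|_2$ is at most
\[
C\int_0^\infty s^{-1/2}e^{-\lambda s}ds=C\sqrt{\pi/\lambda}.
\]
For large $\lambda$ it is a contraction, and so it has a fixed point $u$. By Lemma \ref{tools}(b), $u\in L^2(0,T;H^1)$, $\partial_tu\in L^2(0,T;H^{-1})$, and $\partial_tu-\Delta u=\PP N[\Pi u]$.

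\subsection{The energy balances}
\begin{proof}[Proof of Theorem \ref{regthm}]
Let $[0,T_*]\subset[0,T]$ be the largest interval on which $\|u(t)\|_2\le R$. There $\Pi u=u$. Test the equation with $u$. Since $\nabla\cdot U=0$ and $\theta$ is even,
\[
\Big[\tfrac12\|u\|_2^2\Big]_0^t+\int_0^t\|\nabla u\|_2^2\,ds=\II U\cdot(v-U)f\,dzds,\qquad t\le T_* .
\]
When we add \eqref{M2}, the coupling terms sum to $-\II|U-v|^2f\,dzds\le0$. This proves \eqref{energy} on $[0,T_*]$. In particular $\|u(T_*)\|_2<R$, so $T_*=T$ by continuity.

Now $g=G-(U\cdot\nabla)u$ lies in $L^2((0,T)\times\R^3)$. By Lemma \ref{tools}(c), $P=\Delta^{-1}\nabla\cdot g$ lies in $L^2(0,T;L^6)$ and $\nabla P=g-\PP g\in L^2((0,T)\times\R^3)$. Hence \eqref{reg} holds. Testing its first equation with $u\psi\in L^2(0,T;H^1)$ gives \eqref{lee}.
\end{proof}

\section{Uniform estimates}

Let $(u,P,f)$ be given by Theorem \ref{regthm} on an interval containing $[0,T]$. From now on $C$ may depend on $T$, the data and the exponents involved, but not on $\eps$ or on that interval. Time norms are taken over $(0,T)$. Recall that convolution with $\theta_\eps$ does not increase any $L^p$ norm. By \eqref{energy}, Sobolev's inequality and interpolation,
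\begin{equation}\label{uqr}
\|\nabla u\|_{L^2_tL^2_x}+\|u\|_{L^q_tL^r_x}\le C\qquad\text{if }\ \frac2q+\frac3r=\frac32,\quad 2\le r\le6 .
\end{equation}

\subsection{Velocity moments}
If $0\le f\le C$ and $0\le l<k$, then for every $R>0$
\[
\int|v|^lf\,dv\le CR^{l+3}+R^{l-k}\int|v|^kf\,dv .
\]
Choosing $R^{k+3}=\int|v|^kf\,dv$, and taking $l=0$ and $l=1$, we obtain for $k>1$
\begin{equation}\label{interp}
\|\rho\|_{\frac{k+3}3}\le C(M_kf)^{\frac3{k+3}},\qquad \|j\|_{\frac{k+3}4}\le C(M_kf)^{\frac4{k+3}} .
\end{equation}

\begin{lemma}\label{moment}
Let $3\le k\le\kappa$. Any bound on $\|u\|_{L^1_tL^{k+3}_x}$ that is uniform in $\eps$ implies a uniform bound on $\sup_{t\le T}M_kf(t)$.
\end{lemma}

\begin{proof}
Put $Y=\sup_{t\le T}\|V_t\|_{L^k(\mu)}=\sup_{t\le T}(M_kf(t))^{1/k}$. This is finite by \eqref{Vk}, because $U$ is bounded. H\"older's inequality and \eqref{interp} give
\[
\|U(s,X_s)\|_{L^k(\mu)}=\Big(\int|U|^k\rho\,dx\Big)^{1/k}\le\|u(s)\|_{k+3}\,\|\rho(s)\|_{\frac{k+3}3}^{1/k}\le C\|u(s)\|_{k+3}\,Y^{\frac3{k+3}} .
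\]
By \eqref{Vk}, $Y\le C_0+C\|u\|_{L^1_tL^{k+3}_x}Y^{3/(k+3)}$. The exponent is less than one, so $Y$ is bounded.
\end{proof}

\subsection{The force, the pressure and the velocity}
\begin{proposition}\label{uniform}
For $2\le p<\infty$,
\begin{gather}
\|\rho\|_{L^\infty_t(L^1\cap L^2)}+\|j\|_{L^\infty_t(L^1\cap L^{3/2})}+\|G\|_{L^2_t(L^1\cap L^{3/2})}\le C,\label{Gb}\\
\|P\|_{L^{5/3}_{t,x}}+\|\partial_tu\|_{L^{5/3}_tH^{-2}_x}+\|u\|_{L^1_tL^p_x}\le C,\label{Pb}\\
\sup_{t\le T}\int\big(1+|x|^2+|v|^\kappa\big)f(t)\,dz\le C.\label{Mb}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{uqr}, $u$ is bounded in $L^1_tL^6_x$. Lemma \ref{moment} with $k=3$ bounds $M_3f$, and then \eqref{fbound} and \eqref{interp} bound $\rho$ and $j$. The rest of \eqref{Gb} follows from
\[
\|G\|_1\le\|j\|_1+\|\rho\|_2\|u\|_2,\qquad \|G\|_{3/2}\le\|j\|_{3/2}+\|\rho\|_2\|u\|_6 .
\]

Let $g=G-(U\cdot\nabla)u$. By \eqref{uqr}, $U$ is bounded in $L^2_tL^6_x$ and in $L^{10}_tL^{30/13}_x$. H\"older's inequality and \eqref{Gb} then give
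\[
\|g\|_{L^1_tL^{3/2}_x}+\|g\|_{L^{5/3}_tL^{15/14}_x}\le C .
\]
The second bound controls $P=\Delta^{-1}\nabla\cdot g$ in $L^{5/3}_{t,x}$, by Lemma \ref{tools}(c). It also controls $\partial_tu=\Delta u+\PP g$ in $L^{5/3}_tH^{-2}_x$, since $L^{15/14}\subset H^{-2}$. By Duhamel's formula and Lemma \ref{tools}(a),(c),
\[
\|u(t)\|_p\le Ct^{-\frac34+\frac3{2p}}\|u_{in}\|_2+C\int_0^t(t-s)^{-1+\frac3{2p}}\|g(s)\|_{3/2}\,ds .
\]
Both powers are integrable near zero because $p<\infty$. Integrating in $t$ and using the first bound on $g$ completes \eqref{Pb}.

Now take $p=\kappa+3$. Lemma \ref{moment} bounds $M_\kappa f$. Finally, \eqref{sde} gives $\|X_t\|_{L^2(\mu)}\le\|x\|_{L^2(\mu)}+\int_0^t\|V_s\|_{L^2(\mu)}ds\le C$. This proves \eqref{Mb}.
\end{proof}

\section{Convergence}

\begin{proposition}\label{limit}
There is a distributional solution $(u,P,f)$ of \eqref{NSVFP} on $[0,\infty)$, with data $(u_{in},f_{in})$, that has the following properties.

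{\rm(a)} For every $T$, $f$ is nonnegative and bounded on $[0,T]\times\R^6$, and \eqref{uqr}, \eqref{Pb} and \eqref{Mb} hold.

{\rm(b)} The identity \eqref{weak} holds with $U=u$ for every $t\ge0$.

{\rm(c)} For all $t$ outside a null set and all test functions $\psi\ge0$,
\begin{equation}\label{lei}
\Big[\frac12\int|u|^2\psi\,dx\Big]_0^t+\II|\nabla u|^2\psi\,dxds\le\cR_t(\psi)+\II(j-\rho u)\cdot u\,\psi\,dxds .
\end{equation}
\end{proposition}

\begin{proof}
Let $(u_n,P_n,f_n)$ be given by Theorem \ref{regthm} with $\eps=1/n$ on $[0,n]$. By Section 3 and a diagonal argument, we may assume that for every $T$
\[
u_n\rightharpoonup u\ \text{ in }L^2_tH^1_x,\qquad P_n\rightharpoonup P\ \text{ in }L^{5/3}_{t,x},\qquad f_n\overset{*}{\rightharpoonup}f\ \text{ in }L^\infty_{t,z}.
\]
By \eqref{Pb} and Lemma \ref{AL}, $u_n\to u$ in $L^2_{loc}([0,\infty)\times\R^3)$. The sequence is bounded in $L^{10/3}_{t,x}$ by \eqref{uqr}, so
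\begin{equation}\label{strong}
u_n\to u\quad\text{and}\quad U_n=\theta_{1/n}*u_n\to u\qquad\text{in }L^3_{loc}([0,\infty)\times\R^3).
\end{equation}
Along a further subsequence, $u_n\to u$ a.e., and $u_n(t)\to u(t)$ in $L^2_{loc}$ for a.e. $t$. The bounds in (a) follow from weak lower semicontinuity and Fatou's lemma; those on $f$ hold at first for a.e. $t$.

Next we identify the force. By \eqref{Mb}, $\int_{|v|>R}(1+|v|)f_n\,dz\le C/R$ for $R\ge1$, and likewise for $f$. Hence $\rho_n\to\rho$ and $j_n\to j$ in distributions. By \eqref{Gb}, the convergence is weak in $L^2_{t,x}$ and in $L^{3/2}_{t,x}$ respectively. With \eqref{strong} this gives $\rho_nU_n\to\rho u$ in distributions. Since $G_n=\theta_{1/n}*(j_n-\rho_nU_n)$ is bounded in $L^{3/2}_{t,x}$, we conclude that
\begin{equation}\label{Gweak}
G_n\rightharpoonup j-\rho u\qquad\text{in }L^{3/2}((0,T)\times\R^3).
\end{equation}

By \eqref{strong}, the products $U_n\otimes u_n$ and $U_nf_n$ converge in distributions to $u\otimes u$ and $uf$. We can thus pass to the limit in the weak forms of both equations, with test functions that need not vanish at $t=0$. This gives \eqref{NSVFP} with the right data. As usual, after a change on a null set of times, $u$ is weakly continuous in $L^2$, $f$ is weak-$*$ continuous in $L^\infty$, and $(u,f)(0)=(u_{in},f_{in})$. Then (b) holds, and the bounds on $f$ hold for every $t$.

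Finally let $n\to\infty$ in \eqref{lee}, at a time $t$ with $u_n(t)\to u(t)$ in $L^2_{loc}$. The gradient term is weakly lower semicontinuous. The right-hand side converges by \eqref{strong}, because $P_n$ and $G_n$ converge weakly in $L^{3/2}_{loc}$. By \eqref{Gweak}, the result is \eqref{lei}.
\end{proof}

\section{The local entropy identity}

The next proposition concerns the linear kinetic equation alone. It assumes no derivative of $f$ or of $u$.

\begin{proposition}\label{entropy}
Let $u\in L^2_{loc}([0,\infty)\times\R^3)$. Let $f\ge0$ be bounded on $[0,T]\times\R^6$ for every $T$, and let it satisfy \eqref{weak} with $U=u$ for every $t\ge0$. Then $\nabla_vf$ and $\nabla_v\sqrt f$ belong to $L^2_{loc}([0,\infty)\times\R^6)$. Moreover, for every $t\ge0$ and every test function $\phi$,
\begin{equation}\label{ent}
\Big[\int h\phi\,dz\Big]_0^t+\II D\phi\,dzds=\II\Big(h\cL_u\phi+2fu\cdot\nabla_v\phi+fu\cdot(u-v)\phi\Big)dzds .
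\end{equation}
\end{proposition}

\begin{proof}
Put $a=u-v$, so that $af\in L^2_{loc}$ and $\nabla_v\cdot a=-3$. We omit the differentials $dz$ and $ds$.

\textbf{Step 1. Mollification.}
Let $\Theta_\delta(y,w)=\theta_\delta(y)\theta_{\delta^2}(w)$, and let a superscript $\delta$ denote convolution with $\Theta_\delta$ in $z$. Apply \eqref{weak} to translates of $\Theta_\delta$. It shows that $f^\delta$, which is smooth in $z$, is absolutely continuous in $t$, with
\[
\partial_tf^\delta+v\cdot\nabla_xf^\delta-\Delta_vf^\delta=-\nabla_v\cdot(af)^\delta+r_\delta,
\]
where
\[
r_\delta=v\cdot\nabla_xf^\delta-(v\cdot\nabla_xf)^\delta=f*(w\cdot\nabla_y\Theta_\delta).
\]
The kernel $w\cdot\nabla_y\Theta_\delta$ has $L^1$ norm $O(\delta^2/\delta)$. Hence $|r_\delta|\le C\delta$ on bounded time intervals. For $\beta\in C^2([0,\infty))$, multiply the equation by $\beta'(f^\delta)\phi$ and integrate:
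\begin{multline}\label{moll}
\Big[\int\beta(f^\delta)\phi\Big]_0^t+\II\beta''(f^\delta)|\nabla_vf^\delta|^2\phi\\
=\II\Big(\beta(f^\delta)(\partial_t+v\cdot\nabla_x+\Delta_v)\phi+(af)^\delta\cdot\nabla_v\big(\beta'(f^\delta)\phi\big)+r_\delta\beta'(f^\delta)\phi\Big).
\end{multline}

\textbf{Step 2. The chain rule.}
First take $\beta(s)=s^2/2$ and $\phi\ge0$. Since $f^\delta$ is bounded and $(af)^\delta$ is bounded in $L^2_{loc}$, \eqref{moll} gives
\[
\II|\nabla_vf^\delta|^2\phi\le C+\II|(af)^\delta|\,|\nabla_vf^\delta|\,\phi\le C'+\frac12\II|\nabla_vf^\delta|^2\phi,
\]
with constants independent of $\delta$. Thus $\nabla_vf\in L^2_{loc}$.

Consequently $\nabla_vf^\delta\to\nabla_vf$ and $(af)^\delta\to af$ in $L^2_{loc}$. Also $f^\delta\to f$ boundedly and locally in measure, both in $(t,z)$ and at each fixed time. So we may let $\delta\to0$ in \eqref{moll} for any $\beta$. In the limit, write
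\[
f\,\nabla_v\big(\beta'(f)\phi\big)=\beta(f)\nabla_v\phi+\nabla_v\big[(f\beta'(f)-\beta(f))\phi\big]
\]
and integrate the last term by parts against $a$. This yields
\begin{equation}\label{chain}
\Big[\int\beta(f)\phi\Big]_0^t+\II\beta''(f)|\nabla_vf|^2\phi=\II\Big(\beta(f)\cL_u\phi+3\big(f\beta'(f)-\beta(f)\big)\phi\Big).
\end{equation}

\textbf{Step 3. The logarithm.}
Take $\beta(s)=(s+\tau)\log(s+\tau)$ and let $\tau\downarrow0$. Uniformly for bounded $s\ge0$,
\[
\beta(s)\to s\log s,\qquad s\beta'(s)-\beta(s)=s-\tau\log(s+\tau)\to s .
\]
So by \eqref{chain} with $\phi\ge0$, the functions $4|\nabla_v\sqrt{f+\tau}|^2=|\nabla_vf|^2/(f+\tau)$ are bounded in $L^1_{loc}$. Hence $\nabla_v\sqrt f\in L^2_{loc}$ and $\nabla_vf=2\sqrt f\,\nabla_v\sqrt f$. Since $\nabla_v\sqrt f=0$ a.e. on $\{f=0\}$, the functions $|\nabla_vf|^2/(f+\tau)$ increase a.e. to $4|\nabla_v\sqrt f|^2$. Therefore, for every $\phi$,
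\begin{equation}\label{e1}
\Big[\int\phi f\log f\Big]_0^t+\II4|\nabla_v\sqrt f|^2\phi=\II\big(f\log f\;\cL_u\phi+3f\phi\big).
\end{equation}

\textbf{Step 4. The kinetic energy.}
The weak form \eqref{weak} with the test function $\frac12|v|^2\phi$ reads
\begin{equation}\label{e2}
\Big[\int\tfrac12|v|^2f\phi\Big]_0^t=\II\Big(\tfrac12|v|^2f\,\cL_u\phi+(a\cdot v+3)f\phi+2fv\cdot\nabla_v\phi\Big).
\end{equation}
Also $D-4|\nabla_v\sqrt f|^2=|a|^2f-2a\cdot\nabla_vf$, so integration by parts gives
\begin{equation}\label{e3}
\II\big(D-4|\nabla_v\sqrt f|^2\big)\phi=\II\Big((|a|^2-6)f\phi+2fa\cdot\nabla_v\phi\Big).
\end{equation}
Since $a+v=u$, the sum of \eqref{e1}, \eqref{e2} and \eqref{e3} is \eqref{ent}.
\end{proof}

\section{Verification of (i)--(vi) in Definition \ref{def}}

We now prove Theorem \ref{main} for the solution $(u,P,f)$ of Proposition \ref{limit}. Fix $T>0$.

\subsection{Conditions (i)--(iii)}
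Only the statements involving $\log f$ remain to be checked. Where $f\ge e^{-|z|}$ we have $|\log f|\le C+|z|$, because $f$ is bounded. Elsewhere $f\le1$, and $f\log^2f\le C\sqrt f$. Thus
\[
f\log^2f\le C(1+|z|^2)f+Ce^{-|z|/2},
\]
and \eqref{Mb} gives
\begin{equation}\label{log2}
\sup_{t\le T}\int f\log^2f\,dz\le C .
\end{equation}
For $0\le\bar\kappa\le\kappa$ and $\eta>1$ with $\eta\bar\kappa\le\kappa$, we have
\[
|v|^{\bar\kappa/2}f|\log f|\le(1+|v|^\kappa)f+f\log^2f,\qquad
\big(|v|^{\bar\kappa}f|\log f|\big)^\eta\le C(1+|v|^\kappa)f .
\]
The second inequality holds because $s^{\eta-1}|\log s|^\eta$ is bounded on bounded intervals. By \eqref{Mb} and \eqref{log2}, conditions (i) and (ii) follow. In particular $h(t)\in L^1(\R^6)$ for every $t$.

\subsection{The local energy inequality of the first type}
By \eqref{Mb} and \eqref{interp}, $\rho\in L^\infty_t(L^1\cap L^2)$, so $\int|u|^2f\,dz\le\|\rho\|_{3/2}\|u\|_6^2$ is integrable in time. Since $\kappa\ge3$, it follows that
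\begin{equation}\label{W}
W:=\big(1+|u|^2+|v|^3+\log^2f\big)f\in L^1((0,T)\times\R^6).
\end{equation}
Proposition \ref{entropy} applies to $(u,f)$. Fix $t\in(0,T)$ outside the null set of Proposition \ref{limit}(c), and add \eqref{lei} and \eqref{ent}. For all test functions $\psi,\phi\ge0$ we obtain
\begin{multline}\label{master}
\cE_t(\psi,\phi)\le\cE_0(\psi,\phi)+\cR_t(\psi)\\
+\II\Big(h\cL_u\phi+2fu\cdot\nabla_v\phi+fu\cdot(u-v)(\phi-\psi)\Big)dzds .
\end{multline}
If $\psi$ and $\phi$ vanish near the initial time, then $\cE_0(\psi,\phi)=0$, and this is (v).

\subsection{The local energy inequality of the second type}
Choose $\chi\in C_c^\infty(\R^3)$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball, and let $\chi_R=\chi(\cdot/R)$ for $R\ge1$. Then
\[
|1-\chi_R(v)|+(1+|v|)|\nabla\chi_R(v)|+|\Delta\chi_R(v)|\le C\,\mathbf 1_{\{|v|\ge R\}} .
\]
By Young's inequality,
\begin{equation}\label{dom}
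(1+|v|)|h|+\frac{|u||h|}{1+|v|}+|u|\big(1+|u|+|v|\big)f\le CW .
\end{equation}
Take $\phi=\psi(t,x)\chi_R(v)$ in \eqref{master}. By these two bounds, the last integrand differs from $h(\partial_t\psi+v\cdot\nabla_x\psi)$ by at most $C_\psi W\mathbf 1_{\{|v|\ge R\}}$. By \eqref{W}, the integral of this error tends to zero as $R\to\infty$. On the left we use $h(t)\in L^1$, and Fatou's lemma for the term in $D$. Since also $h(0)\in L^1$, we get
\begin{equation}\label{second}
\cE_t(\psi,\psi)\le\cE_0(\psi,\psi)+\cR_t(\psi)+\II h\,(\partial_t\psi+v\cdot\nabla_x\psi)\,dzds .
\end{equation}
This contains (vi), for every $\kappa\ge3$.

\subsection{The global energy inequality}
Take $\psi=\chi_R(x)$ in \eqref{second}. The functions $|u|^2$, $|u|^3$ and $|P||u|$ are integrable on $(0,T)\times\R^3$, since $u\in L^2_{t,x}\cap L^{10/3}_{t,x}$ and $P\in L^{5/3}_{t,x}$. The function $|v||h|$ is integrable by \eqref{W} and \eqref{dom}. So the last two terms of \eqref{second} are $O(1/R)$. Let $R\to\infty$, using Fatou's lemma for the two dissipation terms. We obtain $\cE_t(1,1)\le\cE_0(1,1)$, which is (iv). The proof of Theorem \ref{main} is complete. \qed

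\section{Partial regularity}

\subsection{Proof of Theorem \ref{partial}}
Define $q$ and $r$ by
\[
q=\frac{10(\kappa+3)}{3(\kappa+9)},\qquad\frac2q+\frac3r=\frac32 .
\]
Since $\kappa>15$, we have $\frac52<q<\frac{10}3$ and $2<r<6$. Also $\frac1q=\frac1r+\frac3{\kappa+3}$. By \eqref{Mb} and \eqref{interp},
\[
\rho\in L^\infty_tL^{(\kappa+3)/3}_x,\qquad j\in L^\infty_t\big(L^1\cap L^{(\kappa+3)/4}\big)\subset L^\infty_tL^q_x .
\]
With \eqref{uqr} and H\"older's inequality, this gives $j-\rho u\in L^q((0,T)\times\R^3)$ for every $T$. In view of \eqref{lei}, Lemma \ref{CKN} applies with $F=j-\rho u$, and proves the theorem. \qed

\subsection{Proof of Theorem \ref{holder}}
The function $f$ is bounded, and $\nabla_vf\in L^2_{loc}$ by Proposition \ref{entropy}. Hence $(\partial_t+v\cdot\nabla_x)f=\nabla_v\cdot(\nabla_vf+(v-u)f)$ belongs locally to $L^2_{t,x}H^{-1}_v$, and
\[
\partial_tf+v\cdot\nabla_xf=\Delta_vf+(v-u)\cdot\nabla_vf+3f .
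\]
Apply Lemma \ref{GIMV} with $b=v-u$ and $S=3f$. \qed

\appendix
\section{Quoted results}

Besides Banach's fixed point theorem, It\^o's formula and the Sobolev inequalities, the proof of Theorem \ref{main} uses only the first two lemmas below. The last two are used only in Section 7.

\begin{lemma}[see \cite{Stein,Temam,Tsai}]\label{tools}
The following hold on $\R^3$.

{\rm(a)} For $1\le r\le p\le\infty$ and $0<t\le T$,
\[
\|e^{t\Delta}w\|_p\le Ct^{-\frac32(\frac1r-\frac1p)}\|w\|_r,\qquad\|e^{t\Delta}w\|_2\le C_Tt^{-1/2}\|w\|_{H^{-1}} .
\]

{\rm(b)} If $w_0\in L^2$ and $S\in L^2(0,T;H^{-1})$, then Duhamel's formula gives a solution of $\partial_tw-\Delta w=S$, $w(0)=w_0$, with $w\in C([0,T];L^2)\cap L^2(0,T;H^1)$ and $\partial_tw\in L^2(0,T;H^{-1})$. If $\psi$ is a test function or $\psi=1$, then $\int|w|^2\psi\,dx$ is absolutely continuous in $t$, with derivative $2\langle\partial_tw,w\psi\rangle+\int|w|^2\partial_t\psi\,dx$.

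{\rm(c)} The projector $\PP=I-\nabla\Delta^{-1}\nabla\cdot$ is bounded on $H^s$ for $s\in\R$ and on $L^r$ for $1<r<\infty$. The operator $\Delta^{-1}\nabla\cdot$ is bounded from $L^r$ to $L^{3r/(3-r)}$ for $1<r<3$.
\end{lemma}

\begin{lemma}[Aubin-Lions; see \cite{Temam}]\label{AL}
Let $\Omega\subset\R^3$ be a ball and $r>1$. If $(w_n)$ is bounded in $L^2(0,T;H^1(\Omega))$ and $(\partial_tw_n)$ is bounded in $L^r(0,T;H^{-2}(\Omega))$, then $(w_n)$ is relatively compact in $L^2((0,T)\times\Omega)$.
\end{lemma}

\begin{lemma}[\cite{CKN}; see Theorems 6.2 and 6.3 in \cite{Tsai}]\label{CKN}
Let $u\in L^\infty_tL^2_\sigma\cap L^2_tH^1_x$ and $P\in L^{5/3}_{t,x}$ solve the Navier-Stokes equations on $(0,T)\times\R^3$ with a force $F\in L^q_{t,x}$, where $q>\frac52$. Suppose that \eqref{lei} holds with $F$ in place of $j-\rho u$. Then there is $\eps_0=\eps_0(q)>0$ such that every $\zeta_0\in(0,T]\times\R^3$ satisfying \eqref{small} is regular. The points that are not regular form a set of zero one-dimensional parabolic Hausdorff measure.
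\end{lemma}

\begin{lemma}[Theorem 1.4 in \cite{GIMV}, with identity diffusion matrix]\label{GIMV}
Suppose that $f\in L^\infty_tL^2_{x,v}\cap L^2_{t,x}H^1_v$ and $(\partial_t+v\cdot\nabla_x)f\in L^2_{t,x}H^{-1}_v$ on a product set containing $Q_{r_0}$. Suppose also that
\[
\partial_tf+v\cdot\nabla_xf=\Delta_vf+b\cdot\nabla_vf+S\qquad\text{in }Q_{r_0},
\]
with $|b|\le\Lambda$ and $S$ bounded there. Then for $0<r_1<r_0$,
\[
\|f\|_{C^\alpha(Q_{r_1})}\le C\big(\|f\|_{L^2(Q_{r_0})}+\|S\|_{L^\infty(Q_{r_0})}\big),
\]
where $\alpha=\alpha(\Lambda)\in(0,1)$ and $C=C(\Lambda,Q_{r_0},Q_{r_1})$.
\end{lemma}

\end{document}
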